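\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Constant curvature and Lagrangians of nearly K\"ahler $\CP^3$]
{Constant sectional curvature and Lagrangian submanifolds\\
of the nearly K\"ahler $\CP^3$: a short proof}
\author{Claude}
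\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Liefsoens and Van der Veken that no
Lagrangian submanifold of the homogeneous nearly K\"ahler $\CP^3$ has constant
sectional curvature. The second fundamental form is reduced to three functions
by the Jacobi identity for matrices, after which three scalar equations force
the angle function to be constant. The argument is local and is based only on
the Maurer--Cartan equation of $\Sp(2)$.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is called nearly K\"ahler when
$(\nabla_XJ)X=0$ for every tangent vector $X$; the foundations of the theory
are due to Gray \cite{gray}. In dimension six, the simply connected homogeneous
examples with $\nabla J\neq0$ are, by work of Butruille \cite{butruille}, the
spaces $\mathbb S^6$, $\mathbb S^3\times\mathbb S^3$, $\CP^3$ and the manifold
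of flags in $\mathbb C^3$.

A submanifold of such a space is Lagrangian if $J$ interchanges its tangent and
normal spaces. Lagrangians of constant sectional curvature exist in
$\mathbb S^6$, where Ejiri \cite{ejiri} showed that the curvature is $1$ or
$1/16$, and in $\mathbb S^3\times\mathbb S^3$, where they were classified by
Dioos, Vrancken and Wang \cite{dvw}. For $\CP^3$, Aslan \cite{aslan} developed a
moving frame approach and determined the totally geodesic Lagrangians.
Liefsoens and Van der Veken \cite[Theorem 6.14]{lv} then proved that constant
sectional curvature does not occur in $\CP^3$.

The proof in \cite{lv} starts from the Riemann curvature tensor of $\CP^3$ and
obtains a linear condition on the second fundamental form by differentiating
the Codazzi equation, a method known as the Tsinghua principle
(see \cite{lvwy}). Lagrangians with constant angle function are excluded with
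the help of two classification results. The general case is reduced to this one
by solving for nine derivatives and carrying out several further rounds of
elimination, which end in a quadratic equation for the curvature.

The purpose of this article is to prove the same statement
(Theorem \ref{thm:main}) by a short computation that is displayed in full.
With respect to the canonical Hermitian connection, the Gauss equation
prescribes the commutators of three symmetric matrices. Their Jacobi identity
gives the required linear condition without any differentiation
(Lemma \ref{lem:jacobi}). Three scalar equations, involving only two unknown
derivatives and not the value of the curvature, then show that the angle is
constant (Proposition \ref{prop:reduction}). No classification result is used,
and the Codazzi equation is needed only when the angle vanishes identically.

The structure equations in Section \ref{sec:prelim} are those of Xu \cite{xu}.
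Their restriction to a Lagrangian follows Aslan \cite{aslan}, and the angle
function appears in both \cite{aslan} and \cite{lv}. The plan of reducing to a
constant angle is taken from \cite{lv}, and our treatment of the angle zero is
a shortened form of the one given there. All of Section \ref{sec:lagrangian}
is derived below from Xu's equations, so no result of \cite{aslan} or
\cite{lv} is assumed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, while $\ii$
and $\jj$ are quaternion units.

\subsection{The nearly K\"ahler \texorpdfstring{$\CP^3$}{CP3}}

Write $\mathbb H=\mathbb C\oplus\jj\mathbb C$ and let scalars act on
$\mathbb H^2\cong\mathbb C^4$ from the right. Sending a matrix to the complex
line through its first column defines a fibration $\Sp(2)\to\CP^3$. Pull back
the Maurer--Cartan form of $\Sp(2)$ by a local section and write it as
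\[
\begin{pmatrix}
\ii\rho_1+\jj\bar\zeta_3 & (-\bar\zeta_1+\jj\zeta_2)/\sqrt2\\
(\zeta_1+\jj\zeta_2)/\sqrt2 & \ii\rho_2+\jj\xi
\end{pmatrix},
\]
where the one-forms $\rho_1,\rho_2$ are real and $\zeta_1,\zeta_2,\zeta_3,\xi$
are complex. The homogeneous nearly K\"ahler structure $(g,J)$ is the one for
which $\zeta=(\zeta_1,\zeta_2,\zeta_3)^T$ is a unitary coframe of type $(1,0)$.
The equations $\zeta_1=\zeta_2=0$ define the complex line bundle $\mathcal V$
tangent to the fibres of the twistor fibration $\CP^3\to\mathbb S^4$.

\begin{remark}
The Fubini--Study metric is $\frac12(|\zeta_1|^2+|\zeta_2|^2)+|\zeta_3|^2$, and
the K\"ahler structure has the $(1,0)$-forms $\zeta_1,\zeta_2,\bar\zeta_3$.
Thus $g$ doubles the Fubini--Study metric on $\mathcal V^\perp$ and $J$
reverses the K\"ahler structure on $\mathcal V$, as in \cite{lv}.
\end{remark}

\subsection{The structure equations}

The canonical Hermitian connection has the $\mathfrak{su}(3)$-valued matrix
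\[
\phi=\begin{pmatrix}
\ii(\rho_2-\rho_1)&-\bar\xi&0\\
\xi&-\ii(\rho_1+\rho_2)&0\\
0&0&2\ii\rho_1
\end{pmatrix}.
\]
Put $W_{lm}=\zeta_l\wedge\bar\zeta_m$. The components of the Maurer--Cartan
equation are \cite[Section 2]{xu}
\begin{gather}
d\zeta_k=-(\phi\wedge\zeta)_k+\bar\zeta_i\wedge\bar\zeta_j,\label{eq:torsion}\\
d\phi+\phi\wedge\phi=
\begin{pmatrix}
W_{11}-W_{33}&W_{12}&0\\
W_{21}&W_{22}-W_{33}&0\\
0&0&2W_{33}-W_{11}-W_{22}
\end{pmatrix}.\notag
\end{gather}
In terms of the projection $\Pi=\diag(0,0,1)$ onto $\mathcal V$, the second
equation reads
\begin{equation}\label{eq:curvature}
d\phi+\phi\wedge\phi=W-\Pi W-W\Pi+\tr(\Pi W)(5\Pi-I)-(\tr W)\Pi.
\end{equation}

\section{Lagrangian submanifolds}\label{sec:lagrangian}

Let $\Lag$ be an immersed Lagrangian submanifold of $(\CP^3,g,J)$. All
considerations are local, and we shrink $\Lag$ whenever convenient.

\subsection{General properties}

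Let $(e_1,e_2,e_3)$ be an orthonormal frame of $\Lag$ with dual coframe
$\eta=(\eta_1,\eta_2,\eta_3)^T$, and abbreviate $\eta_{lm}=\eta_l\wedge\eta_m$.
This is also a unitary frame of $T\CP^3$ along $\Lag$, so $\zeta=U\eta$ on
$\Lag$ for a function $U$ with values in the unitary matrices. By
\eqref{eq:torsion},
\[
d\Big(\frac{\ii}{2}\sum_l\zeta_l\wedge\bar\zeta_l\Big)
=3\im(\zeta_1\wedge\zeta_2\wedge\zeta_3).
\]
The left-hand side vanishes on $\Lag$, so $\det U=\pm1$. We only use frames
with $\det U=1$, which can be arranged by changing the sign of $e_3$.

In the new frame, the connection matrix is
\[
\varphi=U^{-1}dU+U^{-1}\phi U=\omega+\ii H,\qquad
\omega=\begin{pmatrix}0&-w_3&w_2\\ w_3&0&-w_1\\ -w_2&w_1&0\end{pmatrix},
\]
where the $w_k$ are real one-forms and $H$ is a real symmetric trace-free
matrix of one-forms. For $U\in\SU(3)$, the cross product on $\mathbb C^3$
satisfies $\bar Uv\times\bar Uv'=U(v\times v')$. Hence \eqref{eq:torsion} holds
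with $(\eta,\varphi)$ in place of $(\zeta,\phi)$. Its real part is
\begin{equation}\label{eq:first}
d\eta_k=w_j\wedge\eta_i-w_i\wedge\eta_j+\eta_{ij},
\end{equation}
and its imaginary part is $H\wedge\eta=0$. By Cartan's lemma,
\[
H_{lm}=\sum_nh_{lmn}\eta_n,\qquad
h_{lmn}\text{ totally symmetric},\qquad \sum_lh_{lln}=0.
\]
Up to sign, $h$ is the cubic form of the second fundamental form, whose
symmetry and vanishing trace are known from \cite{ss}. We write $H_n$ for the
symmetric matrix $H(e_n)$.

\subsection{The angle function}

Write a unit section of $\mathcal V$ along $\Lag$ as $X+JY$, with $X$ and $Y$
tangent to $\Lag$, and let $u\in\mathbb C^3$ be its column of components in the
unitary frame $(e_1,e_2,e_3)$. Then $u$ equals $U^{-1}(0,0,1)^T$ up to a
phase, and $u^Tu=|X|^2-|Y|^2+2\ii g(X,Y)$. The modulus of $u^Tu$ does not
depend on any choices.

\begin{definition}
The \emph{angle function} is the continuous function
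$\theta:\Lag\to[0,\pi/4]$ given by $\cos2\theta=|u^Tu|$. A frame is
\emph{adapted} if the section can be chosen so that $u=(p,\ii q,0)^T$ for
smooth functions $p,q\geq0$. For such a frame we put
\[
\delta=p^2-q^2,\qquad \tau_1=p^2,\qquad\tau_2=q^2,\qquad\tau_3=10p^2q^2.
\]
\end{definition}

Note that $p^2+q^2=1$ and $|\delta|=\cos2\theta$.

\begin{lemma}\label{lem:frame}
If $0<\theta<\pi/4$, or if $\theta$ is constant, then locally there is an
adapted frame with $p=\cos\theta$ and $q=\sin\theta$. Every adapted frame
satisfies
\begin{equation}\label{eq:parallel}
\begin{gathered}
H_{12}=q\,dp-p\,dq,\qquad d\delta=4pqH_{12},\\
qw_1=-pH_{13},\qquad pw_2=-qH_{23},\qquad \delta w_3=pq(H_{22}-H_{11}),
\end{gathered}
\end{equation}
as well as the Gauss equation
\begin{equation}\label{eq:gauss}
(H\wedge H)_{ij}=-(dw_k+w_i\wedge w_j)-\tau_k\eta_{ij}.
\end{equation}
If $q\equiv0$, the Codazzi equation takes the form
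$dH+\omega\wedge H+H\wedge\omega=0$.
\end{lemma}

\begin{proof}
Under either assumption, $u^Tu$ vanishes nowhere or everywhere, so a smooth
change of phase gives $u^Tu=\cos2\theta$. Then $X\perp Y$, $|X|=\cos\theta$ and
$|Y|=\sin\theta$. Take $e_1=X/|X|$ and $e_2=Y/|Y|$; if $\theta\equiv0$, let
$e_2$ be any unit vector field orthogonal to $e_1$.

The last column of $\phi$ shows that $du+\varphi u=\ii\sigma u$ for a real
one-form $\sigma$. In an adapted frame, this says
\begin{align*}
dp-qH_{12}+\ii(pH_{11}-qw_3)&=\ii p\sigma,\\
pw_3-qH_{22}+\ii(dq+pH_{12})&=-q\sigma,\\
-pw_2-qH_{23}+\ii(qw_1+pH_{13})&=0.
\end{align*}
Separating real and imaginary parts and eliminating $\sigma$ gives
\eqref{eq:parallel}.

Conjugating \eqref{eq:curvature} by $U$ replaces $\phi$ by $\varphi$, the
matrix $W$ by the real skew-symmetric matrix $(\eta_{lm})$, and $\Pi$ by
\[
u\bar u^T=\begin{pmatrix}p^2&-\ii pq&0\\ \ii pq&q^2&0\\0&0&0\end{pmatrix}.
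\]
Now $\tr W=0$ and $\tr(\Pi W)=2\ii pq\,\eta_{12}$. The real parts of the
entries $(2,3)$, $(3,1)$ and $(1,2)$ on the right of \eqref{eq:curvature} are
therefore $p^2\eta_{23}$, $q^2\eta_{31}$ and $10p^2q^2\eta_{12}$. On the left,
the real part is $d\omega+\omega\wedge\omega-H\wedge H$, and
$(d\omega+\omega\wedge\omega)_{ij}=-(dw_k+w_i\wedge w_j)$. This proves
\eqref{eq:gauss}. If $q\equiv0$, the right-hand side is real, which gives the
last assertion.
\end{proof}

\section{Lagrangians of constant sectional curvature}

Assume from now on that $\Lag$ has constant sectional curvature $c$, and work
in an adapted frame. We first rewrite the Gauss equation and exclude
$\theta\equiv0$. We then apply the Jacobi identity, exclude the other constant
angles, and finally show that the angle cannot vary.

\begin{lemma}\label{lem:constant}
Put $\kappa=c-\frac14$ and $\lambda_k=\kappa-\tau_k$. Let $E_k$ be the
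skew-symmetric matrix whose only non-zero entries are $1$ in position $(i,j)$
and $-1$ in position $(j,i)$. Then
\begin{gather}
dw_k+w_i\wedge w_j=-\kappa\,\eta_{ij},\label{eq:second}\\
[H_i,H_j]=\lambda_kE_k,\qquad
\lambda_k=\sum_l\big(h_{iil}h_{jjl}-h_{ijl}^2\big).\label{eq:commutator}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:first}, the forms $\tilde w_k=w_k-\frac12\eta_k$ satisfy
$d\eta_k=\tilde w_j\wedge\eta_i-\tilde w_i\wedge\eta_j$. They are thus the
Levi-Civita connection forms of $\Lag$, and
$d\tilde w_k+\tilde w_i\wedge\tilde w_j=-c\,\eta_{ij}$. Substituting
$w_k=\tilde w_k+\frac12\eta_k$ gives \eqref{eq:second}. Now \eqref{eq:gauss}
becomes $(H\wedge H)_{ij}=\lambda_k\eta_{ij}$. Evaluating on pairs of frame
vectors gives the commutators, and the formula for $\lambda_k$ is their
$(i,j)$-entry.
\end{proof}

\begin{proposition}\label{prop:zero}
The angle function does not vanish identically on any non-empty open set.
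\end{proposition}

\begin{proof}
Suppose that $p=1$ and $q=0$. By \eqref{eq:parallel}, $w_2=w_3=0$ and
$H_{12}=H_{13}=0$. As $h$ is symmetric and trace-free, $h_{1lm}=0$ for all $l$
and $m$. Equation \eqref{eq:second} gives $\kappa=0$ and $dw_1=0$. Rotating
$e_2$ and $e_3$ keeps the frame adapted and adds the differential of the
rotation angle to $w_1$, so we may assume $w_1=0$ too. Then
$d\eta_k=\eta_{ij}$, and the Codazzi equation is $dH=0$.

Put $\psi=\eta_2+\ii\eta_3$ and $f=h_{222}-\ii h_{223}$, so that
$d\psi=\ii\eta_1\wedge\psi$ and $H_{22}-\ii H_{23}=f\psi$. By
\eqref{eq:commutator}, $-1=\lambda_1=-2|f|^2$. Hence $f=e^{\ii s}/\sqrt2$ for a
local real function $s$, and
\[
0=d(f\psi)=\ii f\,(ds+\eta_1)\wedge\psi.
\]
Since $ds+\eta_1$ is real, it must vanish. This contradicts
$d\eta_1=\eta_{23}$.
\end{proof}

For the remaining cases, we use the abbreviations
\[
\alpha=5\delta-4=1-10q^2,\qquad \beta=5\delta+4=10p^2-1,\qquad
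r=1-\delta^2=4p^2q^2.
\]

\begin{lemma}\label{lem:jacobi}
Where $pq\delta\neq0$, there are smooth functions $x$, $y$ and $t$ such that
$h_{123}=0$ and
\begin{equation}\label{eq:h}
\begin{aligned}
h_{122}&=pq\alpha x,& h_{112}&=pq\beta y,& h_{113}&=\tfrac qp\beta t,\\
h_{133}&=\tfrac qp\delta x,& h_{233}&=\tfrac pq\delta y,&
h_{223}&=-\tfrac pq\alpha t.
\end{aligned}
\end{equation}
With $a=q^2+r\alpha/(2\delta)$ and $b=p^2+r\beta/(2\delta)$, we have
\begin{equation}\label{eq:forms}
\begin{aligned}
d\delta&=r(\beta y\,\eta_1+\alpha x\,\eta_2),&\qquad
w_1&=-\beta t\,\eta_1-\delta x\,\eta_3,\\
w_2&=\alpha t\,\eta_2-\delta y\,\eta_3,&
w_3&=ax\,\eta_1-by\,\eta_2-t\,\eta_3.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:commutator}, the Jacobi identity for $H_1,H_2,H_3$ reads
\[
\lambda_1[E_1,H_1]+\lambda_2[E_2,H_2]+\lambda_3[E_3,H_3]=0.
\]
Its entries $(i,i)$ and $(i,j)$ give
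\[
(\tau_j-\tau_k)h_{123}=0,\qquad
(\tau_i-\tau_k)h_{iik}=(\tau_j-\tau_k)h_{jjk}.
\]
Here $\tau_1-\tau_2=\delta\neq0$, $\tau_1-\tau_3=p^2\alpha$ and
$\tau_3-\tau_2=q^2\beta$. Hence $h_{123}=0$ and
\[
\delta h_{122}=p^2\alpha h_{133},\qquad
\delta h_{112}=q^2\beta h_{233},\qquad
p^2\alpha h_{113}=-q^2\beta h_{223}.
\]
Since $p^2\alpha+q^2\beta=\delta\neq0$, the general solution is \eqref{eq:h}.
As $h$ is trace-free,
\[
H_{22}-H_{11}=(2h_{122}+h_{133})\eta_1-(2h_{112}+h_{233})\eta_2
+(h_{223}-h_{113})\eta_3,
\]
and \eqref{eq:forms} follows by inserting \eqref{eq:h} into
\eqref{eq:parallel}.
\end{proof}

\begin{proposition}\label{prop:constant}
The angle function is not constant on any non-empty open set.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:zero}, we may suppose that $p=\cos\theta$ and
$q=\sin\theta$ are positive constants, with $\delta\geq0$. Then $H_{12}=0$ by
\eqref{eq:parallel}, and \eqref{eq:commutator} reduces to
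\[
\lambda_3=h_{113}h_{223},\qquad
\lambda_1=-2h_{223}^2-2h_{233}^2-\lambda_3,\qquad
\lambda_2=-2h_{113}^2-2h_{133}^2-\lambda_3.
\]
Consequently,
\[
5\delta^2-4=\tau_1+\tau_2-2\tau_3=2\lambda_3-\lambda_1-\lambda_2
=2\big(h_{133}^2+h_{233}^2+h_{333}^2\big)\geq0.
\]
So $\delta\geq2/\sqrt5>4/5$, which gives $\alpha>0$ and $\beta>8$.
Lemma \ref{lem:jacobi} applies, and $d\delta=0$ gives $x=y=0$. The function $t$
is locally constant, because $\lambda_3=-\alpha\beta t^2$. It is non-zero,
since otherwise $h=0$ and $\delta=\lambda_2-\lambda_1=0$. Thus $w_k=c_k\eta_k$
with three distinct constants $(c_1,c_2,c_3)=(-\beta t,\alpha t,-t)$.

As for left-invariant metrics on three-dimensional Lie groups \cite{milnor},
the curvature is now algebraic in these constants. Indeed, \eqref{eq:first}
and \eqref{eq:second} give
\[
c_k(1-c_i-c_j)+c_ic_j=-\kappa.
\]
Subtracting these equations in pairs yields $(c_i-c_j)(1-2c_k)=0$. Hence
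$c_1=c_2=c_3=\frac12$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reduction}
The angle function is locally constant on the open set where
$0<\theta<\pi/4$.
\end{proposition}

\begin{proof}
Take any adapted frame on this set, allowing either sign of $\delta$. Then
$pq\delta\neq0$, and \eqref{eq:forms} gives $e_3(\delta)=0$ and
$e_2(\delta)=r\alpha x$. It suffices to show that $\alpha x=0$. Indeed, the
frame $(e_2,-e_1,e_3)$ is adapted for the section $-J(X+JY)$, with $p$ and $q$
interchanged, and the same conclusion for this frame gives $e_1(\delta)=0$.

\textit{Step 1: three equations.}
Inserting \eqref{eq:forms} into \eqref{eq:first}, we obtain
\begin{align*}
d\eta_1&=(1+10q^2t)\,\eta_{23}+ax\,\eta_{12},\\
d\eta_2&=(1+10p^2t)\,\eta_{31}-by\,\eta_{12},\\
d\eta_3&=(1+8t)\,\eta_{12}-\delta x\,\eta_{23}-\delta y\,\eta_{31}.
\end{align*}
The form $d\delta/r=\beta y\,\eta_1+\alpha x\,\eta_2$ is closed, so the
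$\eta_{31}$-component of its differential vanishes. By \eqref{eq:second}, so do
the $\eta_{23}$-component of $dw_3+w_1\wedge w_2$ and the
$\eta_{12}$-component of $dw_1+w_2\wedge w_3$. Since $e_3$ annihilates every
function of $\delta$, these three conditions are
\begin{align}
\beta\,e_3(y)&=-\alpha x(1+10p^2t),\label{eq:A}\\
e_2(t)&=b\,e_3(y)+ax(1+10q^2t)+(1+\alpha)\delta xt,\label{eq:B}\\
e_2(\beta t)&=(\alpha+\beta)axt+\delta x(1+8t).\notag
\end{align}
Using $e_2(\beta)=5r\alpha x$ and
$(\alpha+\beta)a=5r\alpha+5\delta(1-\delta)$, the last one becomes
\begin{equation}\label{eq:C}
\beta\,e_2(t)=\delta x\big(1+(13-5\delta)t\big).
\end{equation}

\textit{Step 2: eliminating the derivatives.}
Multiply \eqref{eq:B} by $\beta$ and substitute \eqref{eq:A} and \eqref{eq:C}.
This gives $x(C_0+C_1t)=0$, where
\[
C_0=a\beta-b\alpha-\delta,\qquad
C_1=10(q^2a\beta-p^2b\alpha)+\delta\big(\beta(1+\alpha)-13+5\delta\big).
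\]
From the definitions of $a$ and $b$,
\[
a\beta-b\alpha=4-5\delta^2,\qquad
q^2a\beta-p^2b\alpha=2-3\delta^2-\tfrac12r\alpha\beta.
\]
Therefore $C_0=-(1+\delta)\alpha$ and
\[
C_1=-5r\alpha\beta+25\delta^3-20\delta^2-25\delta+20
=-5r\alpha(\beta+1)=-25r(1+\delta)\alpha.
\]
As $1+\delta>0$, we conclude that
\[
\alpha x\,(1+25rt)=0.
\]

\textit{Step 3: conclusion.}
Suppose that $\alpha x\neq0$ on some open set. There $t=-1/(25r)$, and so
\[
e_2(t)=2\delta\alpha xt,\qquad
1+(13-5\delta)t=(25\delta^2-5\delta-12)t=\alpha(\beta-1)t.
\]
Equation \eqref{eq:C} now reads
$2\beta\,\delta\alpha xt=(\beta-1)\,\delta\alpha xt$. Since
$\delta\alpha xt\neq0$, we get $\beta+1=0$, whereas $\beta+1=10p^2>0$. Hence
$\alpha x=0$ everywhere.
\end{proof}

The two preceding propositions together give the result.

\begin{theorem}[{\cite[Theorem 6.14]{lv}}]\label{thm:main}
No immersed Lagrangian submanifold of the homogeneous nearly K\"ahler $\CP^3$,
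complete or not, has constant sectional curvature.
\end{theorem}

\begin{proof}
Suppose that $\Lag$ is such a submanifold. If $0<\theta<\pi/4$ at some point,
then $\theta$ is constant near that point by Proposition \ref{prop:reduction}.
Otherwise, the continuous function $\theta$ takes its values in $\{0,\pi/4\}$
and is again locally constant. Both cases contradict
Proposition \ref{prop:constant}.
\end{proof}

\end{document}
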